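\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Constant potentials minimize the gap on spherical domains of diameter $\pi$]
{Constant potentials minimize the fundamental gap on convex spherical domains of diameter $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\bbS^n$ be a convex domain with first Dirichlet eigenvalue $\nu(\nu+n-1)$. We prove that the fundamental gap of $-\Delta+V$ on $\Omega$ is at least $n+2\nu$ for every geodesically convex potential $V$, with equality exactly when $\Omega$ has diameter $\pi$ and $V$ is constant. Hence constant potentials are the only minimizers of the gap on hemispheres, lunes, and all other convex domains of diameter $\pi$. So the second part of the fundamental gap conjecture, which fails in negative curvature and in Euclidean space, holds on these domains in every dimension. The ground state of $-\Delta+V$ need not be log-concave, and the proof uses no concavity of eigenfunctions. It rests on a four-point maximum principle that bounds the second eigenvalue from below by the first eigenvalue of a domain in $\bbS^{n+2}$.
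\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

How a convex potential affects the distance between the two lowest energy levels is a basic question about Schr\"odinger operators. For a bounded domain $\Omega$ in a Riemannian manifold, let $\lambda_1(\Omega;V)<\lambda_2(\Omega;V)\leq\dots$ be the Dirichlet eigenvalues of $-\Delta+V$, and let
\[
 \Gamma(\Omega;V):=\lambda_2(\Omega;V)-\lambda_1(\Omega;V)
\]
be the \emph{fundamental gap}. We drop $V$ from the notation when $V=0$. Lavine \cite{Lav94} proved that on an interval
\begin{equation}\label{eq:second}
 \Gamma(\Omega;V)\geq\Gamma(\Omega)\qquad\text{for every convex potential }V.
\end{equation}
Following \cite{J26}, we call (\ref{eq:second}) the second part of the fundamental gap conjecture. The first part is the estimate $\Gamma(\Omega;V)\geq 3\pi^2/\diam(\Omega)^2$, which Andrews--Clutterbuck \cite{AC11} established for convex domains and convex potentials in $\bbR^n$.

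Our main result is a sharp gap estimate for arbitrary convex potentials on the unit sphere.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\bbS^n$, $n\geq2$, be a convex domain, and define $\nu>0$ by $\lambda_1(\Omega)=\nu(\nu+n-1)$. Then every convex potential $V$ on $\Omega$ satisfies
\begin{equation}\label{eq:main}
 \Gamma(\Omega;V)\geq n+2\nu .
\end{equation}
Equality holds if and only if $\diam(\Omega)=\pi$ and $V$ is constant.
\end{theorem}

No regularity of $\partial\Omega$ is assumed, and $V$ may blow up at the boundary. The number $\nu$ does not depend on $V$, so the theorem has the following consequence.

\begin{corollary}\label{cor:main}
Let $\Omega\subseteq\bbS^n$, $n\geq 2$, be a convex domain and $V$ a convex potential on $\Omega$.
\begin{enumerate}
 \item[(i)] If $\diam(\Omega)=\pi$, then $\Gamma(\Omega;V)\geq\Gamma(\Omega)$, with equality only for constant $V$.
 \item[(ii)] We have $\Gamma(\Omega;V)\geq n+2$, with equality exactly for constant potentials on hemispheres.
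\end{enumerate}
\end{corollary}

The convex domains of diameter $\pi$ are the suspensions of the convex domains of $\bbS^{n-1}$. To our knowledge, they are the first domains of dimension at least two on which (\ref{eq:second}) has been proved. The hypothesis in (i) cannot be replaced by a lower bound on the diameter, because (\ref{eq:second}) fails on every geodesic ball smaller than a hemisphere (Proposition~\ref{prop:caps}).

Earlier work on (\ref{eq:second}) in higher dimensions produced counterexamples. They were found in hyperbolic space by Clutterbuck--J\"ackel--Nguyen \cite{CJN25}, and in all negatively curved Hadamard manifolds by J\"ackel \cite{J26}. In these spaces the first part of the conjecture fails too \cite{BCN22,KN22}. In $\bbR^n$, the theorem of Andrews--Clutterbuck does not imply (\ref{eq:second}). Amato--Bucur--Fragal\`a \cite{ABF24} observed that (\ref{eq:second}) is false on a square, and Nguyen--Stancu \cite{NS26} showed that it is false on every bounded convex domain of dimension $n\geq2$. The latter use multiples of the distance to a line, and they point out that this construction has no spherical counterpart.

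On the sphere, the bound $\Gamma(\Omega)\geq3\pi^2/\diam(\Omega)^2$ is due to Seto--Wang--Wei, He--Wei and Dai--Seto--Wei \cite{SWW19,HW20,DSW21}. Cho--Wei--Yang \cite{CWY23} admit potentials, but they need, besides convexity, a pointwise inequality tying $V$ to $\lambda_1(\Omega;V)$. The work closest to ours is that of Lu--Seto--Tuerkoen \cite{LST26}, who proved Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(ii) for $V=0$. They also give an improvement of (\ref{eq:main}) for $V=0$ and $\diam(\Omega)<\pi$. We obtain a strictly larger improvement, valid for all convex potentials (Remark~\ref{rem:diameter}). For domains of small diameter, our estimate does not replace the bound $3\pi^2/\diam(\Omega)^2$.

All these spherical lower bounds, like those of \cite{SWYY85,AC11}, are derived from a strengthened form of the log-concavity of the ground state. In $\bbR^n$, log-concavity holds for every convex potential \cite{BL76}. On the sphere it does not, as we show in Proposition~\ref{prop:nonconcave}. The passage from $V=0$ to general convex potentials therefore calls for a different method.

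\subsection{Strategy}

The second Dirichlet eigenvalue of the unit ball in $\bbR^n$ equals the first Dirichlet eigenvalue of the unit ball in $\bbR^{n+2}$. This classical identity comes from separation of variables, and the same shift of dimension occurs in the one-dimensional model of \cite[Remark 1.2]{LST26}. The main idea of this article is that it survives as an inequality when there is no symmetry at all.

We attach to $(\Omega,V)$ a domain $\hO\subseteq\bbS^{n+2}$ and a potential $\hV$ on $\hO$. The domain is a warped product of a two-dimensional cap with $\Omega$. We then prove
\begin{enumerate}
 \item $\lambda_2(\Omega;V)\geq\lambda_1(\hO;\hV)+n$, and
 \item $\lambda_1(\hO;\hV)\geq\lambda_1(\Omega;V)+2\nu$.
\end{enumerate}

For (1), take points $x_+$ and $x_-$ at which a second eigenfunction has opposite signs. The arc between them is a diameter of a round two-sphere contained in $\hO$. We compare the values of the second eigenfunction at $x_\pm$ with the values of the ground state of $(\hO,\hV)$ at two mirror points $p_\pm$ of this sphere, and apply the maximum principle to the resulting function of four points. Convexity is needed only to know that $p_\pm\in\hO$ and that
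\[
 \hV(p_+)+\hV(p_-)\leq V(x_+)+V(x_-).
\]
The comparison of solutions along a segment goes back to the concavity maximum principle of Korevaar \cite{Kor83} and to proofs of Brunn--Minkowski inequalities for eigenvalues, see \cite{Col05}. Dividing by a function of the distance of the end points is in the spirit of \cite{AC11}.

Inequality (2) compares two \emph{first} eigenvalues, so it can be proved by slicing a Rayleigh quotient. In this step the curvature multiplies the kinetic energy $\int|\nabla\varphi|^2$, which is positive. In pointwise concavity estimates it multiplies $\lambda_1-V$ instead, which may change sign.

\subsection{Structure of the article}

Section~\ref{sec:setup} fixes the conventions and introduces $\hO$ and $\hV$. Section~\ref{sec:prelim} recalls standard facts on eigenvalues and on domains of diameter $\pi$. Step (1) is carried out in Section~\ref{sec:lift}. Step (2) and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:slice}. Section~\ref{sec:examples} contains the two examples mentioned above.

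\section{Set Up}\label{sec:setup}

\subsection{Domain and potential}

We regard $\bbS^n$ as the unit sphere of $\bbR^{n+1}$. A \emph{convex domain} is a non-empty open subset $\Omega$ of an open hemisphere which contains the minimizing arc between any two of its points. Equivalently, the cone over $\Omega$ is an open convex cone contained in a half-space. We write $D:=\diam(\Omega)\leq\pi$. Any two points of $\Omega$ are at distance strictly less than $D$, since they are not antipodal and $\Omega$ is open.

A \emph{convex potential} is a continuous function $V\colon\Omega\to\bbR$ which is convex along every unit speed geodesic in $\Omega$. Being convex and locally bounded, $V$ is locally Lipschitz. It is also bounded from below. Indeed, suppose $|V|\leq M$ on a closed ball of radius $r$ in $\Omega$. Then convexity along the arcs issuing from its center gives $V\geq-M-2\pi M/r$ on $\Omega$.

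More generally, let $U$ be a non-empty open subset of a sphere, and let $V$ be locally Lipschitz and bounded from below on $U$. We define $\lambda_k(U;V)$ by the min-max principle for the form $\int_U(|\nabla\varphi|^2+V\varphi^2)$ on $C_c^\infty(U)$. The domain of the closure of this form is contained in $H_0^1(U)$, so the spectrum is discrete. Eigenfunctions belong to $C^2(U)$. If $U$ is connected, then $\lambda_1(U;V)$ is simple and has a positive eigenfunction, the \emph{ground state}.

\subsection{The lifted domain and potential}

From now on we fix a convex domain $\Omega$ and a convex potential $V$. We write points of $\bbS^2$ as $\zeta=(\zeta_0,z)\in\bbR\times\bbR^2$, and we let $y:=\arccos\zeta_0$ be the distance to the pole. Let $B:=\{y<D/2\}\subseteq\bbS^2$.

\begin{definition}[Lift]
We set
\[
 \hO:=\big\{(\zeta_0m,z)\in\bbR^{n+1}\times\bbR^2 \,\big|\, (\zeta_0,z)\in B,\ m\in\Omega\big\}\subseteq\bbS^{n+2},
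 \qquad
 \hV(\zeta_0m,z):=V(m).
\]
\end{definition}

Since $\zeta_0>0$ on $B$, the set $\hO$ is open and diffeomorphic to $B\times\Omega$. In these coordinates the round metric is
\begin{equation}\label{eq:metric}
 g_{\bbS^2}+\cos^2(y)\,g_{\bbS^n}.
\end{equation}
The potential $\hV$ is locally Lipschitz and bounded from below.

\begin{definition}[Configuration]\label{def:config}
A \emph{configuration} is a triple $(c,e,q)$, where $c,e\in\bbR^{n+1}$ are orthonormal and $q=(q_0,q_1,z)\in\bbS^3\subseteq\bbR\times\bbR\times\bbR^2$ satisfies $0<q_0<1$. It determines the number $s:=\arccos q_0\in(0,\pi/2)$ and the four points
\[
 x_\pm:=\cos(s)\,c\pm\sin(s)\,e\in\bbS^n,
 \qquad
 p_\pm:=(q_0c\pm q_1e,\,z)\in\bbS^{n+2}.
\]
\end{definition}

The configurations form a manifold without boundary. Note that
\begin{equation}\label{eq:q}
 d(x_+,x_-)=2s\qquad\text{and}\qquad q_1^2+|z|^2=\sin^2 s .
\end{equation}
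Every pair of distinct, non-antipodal points of $\bbS^n$ occurs as $(x_+,x_-)$.

\begin{lem}\label{lem:convex}
If $x_+,x_-\in\Omega$, then $p_+,p_-\in\hO$ and
\[
 \hV(p_+)+\hV(p_-)\leq V(x_+)+V(x_-).
\]
\end{lem}

\begin{proof}
Put $\gamma(t):=\cos(t)c+\sin(t)e$. Then $\gamma|_{[-s,s]}$ is the minimizing arc from $x_-$ to $x_+$, so it lies in $\Omega$, and $s<D/2$. Write $(q_0,q_1)=\zeta_0(\cos r,\sin r)$ with $\zeta_0>0$ and $|r|<\pi/2$. By (\ref{eq:q}) we have $|\tan r|\leq\tan s$, that is, $|r|\leq s$. Moreover $\zeta_0\geq q_0>\cos(D/2)$, so $(\zeta_0,z)\in B$. Hence $p_\pm=(\zeta_0\gamma(\pm r),z)$ belongs to $\hO$, and $\hV(p_\pm)=V(\gamma(\pm r))$. Finally, the function $t\mapsto V(\gamma(t))+V(\gamma(-t))$ is even and convex, and therefore non-decreasing on $[0,s]$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Disjoint subdomains}

The next lemma lets us work at a positive distance from $\partial\Omega$ and from the nodal set.

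\begin{lem}\label{lem:approx}
Let $\varepsilon>0$.
\begin{enumerate}
 \item[(i)] For every non-empty open $A\subseteq\Omega$ there is a connected open set $A'\Subset A$ with smooth boundary such that $\lambda_1(A';V)\leq\lambda_1(A;V)+\varepsilon$.
 \item[(ii)] There are disjoint non-empty open sets $A_\pm\subseteq\Omega$ with $\lambda_1(A_\pm;V)\leq\lambda_2(\Omega;V)+\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $\varphi\in C_c^\infty(A)$ with Rayleigh quotient at most $\lambda_1(A;V)+\varepsilon$, and a smooth open set compactly contained in $A$ which contains the support of $\varphi$. One of its components has the required property.

(ii) By the min-max principle there is a smooth connected $\Omega'\Subset\Omega$ with $\lambda_2(\Omega';V)\leq\lambda_2(\Omega;V)+\varepsilon$. A second eigenfunction $u$ of $\Omega'$ is continuous up to the boundary and changes sign. Put $A_\pm:=\{\pm u>0\}$. The restriction of $u$ to $A_\pm$ lies in $H^1_0(A_\pm)$ and has Rayleigh quotient $\lambda_2(\Omega';V)$.
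\end{proof}

\subsection{Domains of diameter $\pi$}

The following is contained in \cite[Lemmas 4.1 and 4.2]{LST26}. We recall the short argument.

\begin{lem}\label{lem:suspension}
If $D=\pi$, then $\Gamma(\Omega)\leq n+2\nu$.
\end{lem}

\begin{proof}
The closure of $\Omega$ contains antipodal points $\pm o$. So the open convex cone over $\Omega$ is invariant under translation by $\bbR o$. This means that
\[
 \Omega=\{\cos(t)\,o+\sin(t)\,\xi\mid 0<t<\pi,\ \xi\in K\}
\]
for a convex domain $K\subseteq\bbS^{n-1}$. Let $\phi$ be the ground state of $K$, and write $\lambda_1(K)=\beta(\beta+n-2)$ with $\beta\geq1$. The functions $\sin^\beta(t)\phi(\xi)$ and $\cos(t)\sin^\beta(t)\phi(\xi)$ belong to $H^1_0(\Omega)$. They are restrictions of harmonic functions on the cone which are homogeneous of degrees $\beta$ and $\beta+1$. Hence they are eigenfunctions with eigenvalues $\beta(\beta+n-1)$ and $(\beta+1)(\beta+n)$. The first one is positive, so $\beta=\nu$, and the two eigenvalues differ by $n+2\nu$.
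\end{proof}

\section{The second eigenvalue of $\Omega$}\label{sec:lift}

This section is devoted to step (1) of the strategy. We prove it in the following stronger form.

\begin{prop}[Lifting inequality]\label{prop:lift}
For any two disjoint non-empty open sets $A_+,A_-\subseteq\Omega$,
\[
 \frac{\lambda_1(A_+;V)+\lambda_1(A_-;V)}{2}\geq\lambda_1(\hO;\hV)+n .
\]
In particular, $\lambda_2(\Omega;V)\geq\lambda_1(\hO;\hV)+n$.
\end{prop}

For example, if $\Omega$ is a hemisphere and $V=0$, then $\hO$ is a hemisphere of $\bbS^{n+2}$, and both sides of the last inequality equal $2n+2$.

\subsection{Set up}

The second assertion follows from the first by Lemma~\ref{lem:approx}(ii). For the first, Lemma~\ref{lem:approx}(i) allows us to assume that $A_\pm$ are smooth and connected, and that their closures are disjoint compact subsets of $\Omega$. Let $u_\pm$ be the ground state of $(A_\pm,V)$. It is continuous on $\overline{A_\pm}$ and vanishes on $\partial A_\pm$. Let $W$ be the ground state of $(\hO,\hV)$.

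Consider the set of configurations with $x_+\in\overline{A_+}$ and $x_-\in\overline{A_-}$. It is compact, because $2s=d(x_+,x_-)$ stays in a compact subset of $(0,\pi)$. By Lemma~\ref{lem:convex}, the function
\[
 \frac{u_+(x_+)\,u_-(x_-)}{\sin^2(s)\,W(p_+)\,W(p_-)}
\]
is well defined and continuous on this set. Its maximum is positive, so it is attained at a configuration $(c,e,q)$ with $x_\pm\in A_\pm$, which is an open condition. We fix this configuration. Set $v_\pm:=\log u_\pm$ and $f:=\log W$. Then the $C^2$ function
\begin{equation}\label{eq:F}
 F:=\frac{v_+(x_+)+v_-(x_-)}{2}-\log\sin s-\frac{f(p_+)+f(p_-)}{2}
\end{equation}
has a local maximum at $(c,e,q)$ on the manifold of all configurations.

For a pair $a_\pm$ of numbers or vectors we write
\[
 \overline a:=\tfrac12(a_++a_-),\qquad a^\circ:=\tfrac12(a_+-a_-),
\]
so that
\begin{equation}\label{eq:par}
 \overline{|a|^2}=|\overline a|^2+|a^\circ|^2 .
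\end{equation}
Derivatives of $v_\pm$ are always taken at $x_\pm$, and derivatives of $f$ at $p_\pm$. Let
\[
 T_\pm:=-\sin(s)\,c\pm\cos(s)\,e
\]
be the outward unit tangents of the arc at $x_\pm$, and put $a_\pm:=\langle\nabla v_\pm,T_\pm\rangle$.

The linear isometries
\[
 \iota_\pm\colon\bbR^4\to\bbR^{n+3},\qquad (q_0',q_1',z')\mapsto(q_0'c\pm q_1'e,\,z'),
\]
embed $\bbS^3$ totally geodesically into $\bbS^{n+2}$, and $\iota_\pm(q)=p_\pm$. We define functions $h_\pm:=f\circ\iota_\pm$ on a neighbourhood of $q$ in $\bbS^3$. Their gradients and Laplacians are those of $\bbS^3$, taken at $q$.

\subsection{The four-point maximum principle}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
We treat the direction of the arc and the directions normal to it in two claims.

\smallskip\noindent
\textit{Claim 1. We have}
\begin{equation}\label{eq:claim1}
 \overline{\nabla^2v(T,T)+a^2}+1\leq\overline{\Delta h+|\nabla h|^2}.
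\end{equation}

\smallskip\noindent
\textit{Proof of Claim 1.}
We first vary $q$ and keep $c,e$ fixed. On $\bbS^3$ the function $s$ is the distance to the pole $(1,0,0)$. Thus $|\nabla s|=1$ and $\Delta s=2\cot s$. As a function of $q$, we have $F=G(s)-\overline h$, where $G(s)$ denotes the first two terms of (\ref{eq:F}). Here
\[
 G'=\overline a-\cot s,\qquad G''=\overline{\nabla^2v(T,T)}+\frac1{\sin^2s}.
\]
At the maximum the gradient of $F$ vanishes and its Laplacian is non-positive, so
\begin{equation}\label{eq:grad}
 \nabla\overline h=(\overline a-\cot s)\,\nabla s
\end{equation}
and $G''+2\cot(s)G'\leq\Delta\overline h$. We add $(G')^2=|\nabla\overline h|^2$ to this inequality. Since $2\cot(s)G'+(G')^2=\overline a^{\,2}-\cot^2s$, the result is
\begin{equation}\label{eq:even}
 \overline{\nabla^2v(T,T)}+\overline a^{\,2}+1\leq\Delta\overline h+|\nabla\overline h|^2 .
\end{equation}

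Next we keep $q$ fixed and slide the arc along its great circle. That is, we replace $(c,e)$ by
\[
 \big(\cos(t)c+\sin(t)e,\ -\sin(t)c+\cos(t)e\big).
\]
At $t=0$ the point $x_\pm$ has velocity $\pm T_\pm$. The point $p_\pm$ has velocity $\pm\iota_\pm(Y)$, where $Y:=(-q_1,q_0,0)\in T_q\bbS^3$. The first derivative of $F$ vanishes, which gives $a^\circ=\langle(\nabla h)^\circ,Y\rangle$. As $|Y|\leq1$, we obtain
\[
 (a^\circ)^2\leq|(\nabla h)^\circ|^2 .
\]
Adding this to (\ref{eq:even}) and using (\ref{eq:par}) on both sides proves the claim.
\hfill$\blacksquare$

\smallskip
Now let $E\in\bbR^{n+1}$ be a unit vector orthogonal to $c$ and $e$. It is tangent to $\bbS^n$ at $x_\pm$. We identify $\bbR^{n+1}$ with $\bbR^{n+1}\times\{0\}$, so that $E$ is also tangent to $\bbS^{n+2}$ at $p_\pm$. Put
\[
 b_\pm:=\langle\nabla v_\pm,E\rangle,\qquad \beta_\pm:=\langle\nabla f(p_\pm),E\rangle .
\]

\smallskip\noindent
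\textit{Claim 2. We have}
\begin{equation}\label{eq:claim2}
 \overline{\nabla^2v(E,E)+b^2}+1\leq\overline{\nabla^2f(E,E)+\beta^2}.
\end{equation}

\smallskip\noindent
\textit{Proof of Claim 2.}
Replace $e$ by $\cos(t)e+\sin(t)E$, and keep $c,q$ fixed. At $t=0$ the velocities of $x_\pm$ and $p_\pm$ are $\pm\sin(s)E$ and $\pm q_1E$. Hence $\sin(s)\,b^\circ=q_1\beta^\circ$, and (\ref{eq:q}) gives $|b^\circ|\leq|\beta^\circ|$.

Now replace $c$ by $\cos(t)c+\sin(t)E$, and keep $e,q$ fixed. Since $q_0=\cos s$, all four points have the same velocity $\cos(s)E$ and the same Euclidean acceleration $-\cos(s)c$ at $t=0$. The vanishing of the first derivative of $F$ gives $\overline b=\overline\beta$. By (\ref{eq:par}) we conclude that
\begin{equation}\label{eq:first}
 \overline{b^2}\leq\overline{\beta^2}.
\end{equation}
Along any of these four curves, the second derivative at $t=0$ of a function $\varphi$ on the sphere is
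\[
 \cos^2(s)\,\nabla^2\varphi(E,E)-\cos(s)\,\langle\nabla\varphi,c\rangle .
\]
To evaluate the last term we use the two decompositions
\[
 c=\cos(s)\,x_\pm-\sin(s)\,T_\pm,
 \qquad
 c=\iota_\pm(1,0,0)=\cos(s)\,p_\pm-\sin(s)\,\iota_\pm(\nabla s).
\]
They give $\langle\nabla v_\pm,c\rangle=-\sin(s)\,a_\pm$ and $\langle\nabla f(p_\pm),c\rangle=-\sin(s)\langle\nabla h_\pm,\nabla s\rangle$. Therefore
\[
 0\geq\frac{d^2F}{dt^2}\Big|_{t=0}
 =\cos^2(s)\Big(\overline{\nabla^2v(E,E)}-\overline{\nabla^2f(E,E)}\Big)
 +\cos(s)\sin(s)\Big(\overline a-\langle\nabla\overline h,\nabla s\rangle\Big).
\]
By (\ref{eq:grad}) the last bracket equals $\cot s$. Dividing by $\cos^2s$ and adding (\ref{eq:first}) proves the claim.
\hfill$\blacksquare$

\smallskip
Let $E_1,\dots,E_{n-1}$ be an orthonormal basis of the orthogonal complement of $c$ and $e$ in $\bbR^{n+1}$. These vectors complete $T_\pm$ to an orthonormal basis of $T_{x_\pm}\bbS^n$. They also form an orthonormal basis of the normal space of the totally geodesic submanifold $\iota_\pm(\bbS^3)\subseteq\bbS^{n+2}$ at $p_\pm$. So the sum of (\ref{eq:claim1}) and of the $n-1$ inequalities (\ref{eq:claim2}) is
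\[
 \overline{\Delta v+|\nabla v|^2}+n\leq\overline{\Delta f+|\nabla f|^2}.
\]
The eigenvalue equations say that
\[
 \Delta v_\pm+|\nabla v_\pm|^2=V-\lambda_1(A_\pm;V),
 \qquad
 \Delta f+|\nabla f|^2=\hV-\lambda_1(\hO;\hV).
\]
Consequently,
\[
 \frac{\lambda_1(A_+;V)+\lambda_1(A_-;V)}2-\lambda_1(\hO;\hV)-n
 \geq\frac{V(x_+)+V(x_-)-\hV(p_+)-\hV(p_-)}2 .
\]
The right hand side is non-negative by Lemma~\ref{lem:convex}.
\end{proof}

\section{The first eigenvalue of $\hO$}\label{sec:slice}

\subsection{Slicing the Rayleigh quotient}

We turn to step (2). Put $N:=n+2\nu$ and
\begin{equation}\label{eq:theta}
 \theta(N,D):=\inf_{0\neq\eta\in C_c^\infty(B)}
 \frac{\int_B|\nabla\eta|^2\cos^N(y)\,d\zeta}{\int_B\eta^2\cos^N(y)\,d\zeta}\geq0 .
\end{equation}
If $D<\pi$, the weight is bounded away from zero on $B$, and so $\theta(N,D)>0$.

\begin{prop}\label{prop:slice}
We have
\[
 \lambda_1(\hO;\hV)\geq\lambda_1(\Omega;V)+2\nu+\theta(N,D).
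\]
If $\lambda_1(\hO;\hV)=\lambda_1(\Omega;V)+2\nu$, then $D=\pi$ and $V$ is constant.
\end{prop}

\begin{proof}
We identify $\hO$ with $B\times\Omega$. By (\ref{eq:metric}), the volume element is $d\sigma=\cos^n(y)\,d\zeta\,dm$, and
\[
 |\nabla\varphi|^2=|\nabla_\zeta\varphi|^2+(1+\tan^2y)\,|\nabla_m\varphi|^2 .
\]
Hence, for $\varphi\in C_c^\infty(\hO)$,
\begin{equation}\label{eq:split}
 \int\Big(|\nabla\varphi|^2+\big(\hV-\lambda_1(\Omega;V)-2\nu\big)\varphi^2\Big)d\sigma
 =Q_1(\varphi)+Q_2(\varphi)+Q_3(\varphi),
\end{equation}
where
\begin{align*}
 Q_1(\varphi)&:=\int\Big(|\nabla_m\varphi|^2+\big(V-\lambda_1(\Omega;V)\big)\varphi^2\Big)d\sigma,\\
 Q_2(\varphi)&:=\int\tan^2(y)\Big(|\nabla_m\varphi|^2-\lambda_1(\Omega)\varphi^2\Big)d\sigma,\\
 Q_3(\varphi)&:=\int\Big(|\nabla_\zeta\varphi|^2+\big(\lambda_1(\Omega)\tan^2y-2\nu\big)\varphi^2\Big)d\sigma .
\end{align*}

Let $\Pi_V$ and $\Pi_0$ be the orthogonal projections of $L^2(\Omega)$ onto the ground states of $(\Omega,V)$ and $(\Omega,0)$. We let them act on each slice $\{\zeta\}\times\Omega$, and write $\|\cdot\|$ for the norm of $L^2(d\sigma)$. The spectral theorem on each slice gives
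\begin{equation}\label{eq:Q12}
 Q_1(\varphi)\geq\Gamma(\Omega;V)\,\|\varphi-\Pi_V\varphi\|^2,
 \qquad
 Q_2(\varphi)\geq\Gamma(\Omega)\,\|\sin(y)(\varphi-\Pi_0\varphi)\|^2 ,
\end{equation}
where we used $\tan y\geq\sin y$. In particular both forms are non-negative.

To estimate $Q_3$, let $L$ be the weighted Laplacian on $B$ which is symmetric with respect to $\cos^n(y)\,d\zeta$. On radial functions, $L=\partial_y^2+(\cot y-n\tan y)\partial_y$. The function $\chi:=\cos^\nu y$ is smooth and positive on $B$, and
\[
 \frac{L\chi}{\chi}=\nu(\nu+n-1)\tan^2y-2\nu=\lambda_1(\Omega)\tan^2y-2\nu .
\]
We integrate by parts in $\zeta$, and then apply (\ref{eq:theta}) for each fixed $m$. This gives
\[
 Q_3(\varphi)=\int\chi^2\,|\nabla_\zeta(\varphi/\chi)|^2\,d\sigma\geq\theta(N,D)\,\|\varphi\|^2 .
\]
Together with (\ref{eq:split}), this proves the inequality.

Suppose now that $\lambda_1(\hO;\hV)=\lambda_1(\Omega;V)+2\nu$. Then $\theta(N,D)=0$, so $D=\pi$. Choose $\varphi_j\in C_c^\infty(\hO)$ converging to the ground state $W$ in the form norm. The left hand side of (\ref{eq:split}) tends to zero along this sequence, and hence so do $Q_1(\varphi_j)$ and $Q_2(\varphi_j)$. By (\ref{eq:Q12}), we get $W=\Pi_VW=\Pi_0W$ almost everywhere. Since $W>0$, the ground states of $(\Omega,V)$ and $(\Omega,0)$ are proportional. Subtracting their equations shows that $V=\lambda_1(\Omega;V)-\lambda_1(\Omega)$ is constant.
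\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lift} and \ref{prop:slice} give
\begin{equation}\label{eq:full}
 \Gamma(\Omega;V)\geq n+\lambda_1(\hO;\hV)-\lambda_1(\Omega;V)\geq n+2\nu+\theta(N,D),
\end{equation}
which contains (\ref{eq:main}). If equality holds in (\ref{eq:main}), then $\lambda_1(\hO;\hV)=\lambda_1(\Omega;V)+2\nu$. By Proposition~\ref{prop:slice}, $D=\pi$ and $V$ is constant. Conversely, if $D=\pi$ and $V$ is constant, then $\Gamma(\Omega;V)=\Gamma(\Omega)\leq n+2\nu$ by Lemma~\ref{lem:suspension}, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $D=\pi$, then $\Gamma(\Omega)=n+2\nu$, and (i) follows from Theorem~\ref{thm:main}. For (ii), note that $\Omega$ lies in an open hemisphere, whose first eigenvalue is $n$. Thus $\nu\geq1$. If $\Omega$ is not the whole hemisphere, then by convexity it misses an open part of it, and so $\nu>1$. Now apply Theorem~\ref{thm:main}.
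\end{proof}

\begin{rem}[Dependence on the diameter]\label{rem:diameter}
Let $D<\pi$. In \cite[Theorem 1.1 and Remark 1.2]{LST26} it is shown that $\Gamma(\Omega)\geq N+\kappa$, where $\kappa$ is the first Dirichlet eigenvalue of $-\partial_y^2+(N+1)\tan(y)\partial_y$ on $(-D/2,D/2)$. The positive eigenfunction $\eta$ of this problem is even, and $\eta'<0$ on $(0,D/2)$. On this interval we therefore have
\[
 \eta''+(\cot y-N\tan y)\eta'=-\kappa\eta+(\cot y+\tan y)\eta'<-\kappa\eta .
\]
Integrating against the positive minimizer of (\ref{eq:theta}) gives $\theta(N,D)>\kappa$. So (\ref{eq:full}) improves that estimate even for $V=0$.
\end{rem}

\section{Two examples}\label{sec:examples}

\subsection{Failure of log-concavity}

We show that Theorem~\ref{thm:main} covers ground states which are not log-concave.

\begin{prop}\label{prop:nonconcave}
There are a smooth convex domain in $\bbS^2$ and a convex potential, smooth up to the boundary, whose ground state is not log-concave.
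\end{prop}

\begin{proof}
Let $X,Y,Z$ be the coordinates of $\bbR^3$, let $g$ be the round metric, and put $\mathcal E:=X\partial_X+Y\partial_Y$. For functions of $(X,Y)$, restricted to the hemisphere $\{Z>0\}$, we have
\begin{align*}
 \langle\nabla\varphi,\nabla\tilde\varphi\rangle&=\varphi_X\tilde\varphi_X+\varphi_Y\tilde\varphi_Y-(\mathcal E\varphi)(\mathcal E\tilde\varphi),\\
 \nabla^2\varphi&=\varphi_{XX}\,dX^2+2\varphi_{XY}\,dX\,dY+\varphi_{YY}\,dY^2-(\mathcal E\varphi)\,g .
\end{align*}
For $0<\delta\leq1/4$ define
\[
 k:=\frac1{100}+\frac34X^2,\qquad \psi:=\frac{X^2+kY^2}{2},\qquad \rho:=1-16X^2-\frac{Y^2}{\delta^2}.
\]
The domain $\Omega:=\{\rho>0,\ Z>0\}$ is convex, since it is cut out by the convex cone $\{15X^2+(\delta^{-2}-1)Y^2<Z^2,\ Z>0\}$. We record three facts.

First, $|\nabla\psi|^2$ is even in $Y$, and
\[
 |\nabla\psi|^2=X^2-X^4+\Big(\tfrac32X^2+k^2-2kX^2-\tfrac32X^4\Big)Y^2+O(Y^4).
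\]
Parametrize the arc $\{Y=0,\ |X|\leq1/4\}$ by $X=\sin t$. Along it the Hessian of $|\nabla\psi|^2$ is diagonal in the frame $\partial_t,\partial_Y$, with entries
\[
 2\cos(4t)>0\qquad\text{and}\qquad X^2(1-X^2)+2(k-X^2)^2>0 .
\]
We fix $\delta$ so small that $\nabla^2|\nabla\psi|^2\geq c_0\,g$ on $\overline\Omega$ for some $c_0>0$.

Second, on $\partial\Omega$ we have $\mathcal E\rho=-2$, and hence
\[
 -\langle\nabla\rho,\nabla\psi\rangle=30X\psi_X+2(\delta^{-2}-1)Y\psi_Y>0 .
\]
So the smooth functions $H_1:=-4\langle\nabla\rho,\nabla\psi\rangle$ and $H_2:=\Delta(\rho^2)$ are positive on $\partial\Omega$.

Third, on $\overline\Omega$ we have $dX^2+dY^2\geq Z^2g\geq\frac{15}{16}g$, which gives $\nabla^2\rho\leq-28g$. It follows that $\nabla^2(-\log\rho)\geq28g/\rho$. Thus $\log(H_j\rho^{-j})$, and with it $H_j\rho^{-j}$, has positive Hessian near $\partial\Omega$ for $j=1,2$. In particular, the Hessian of $H_j\rho^{-j}$ is bounded from below on $\Omega$.

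For $M\geq1$ let
\[
 u:=\rho^2e^{-M\psi},\qquad
 V:=\frac{\Delta u}{u}=M^2|\nabla\psi|^2-M\Delta\psi+M\frac{H_1}{\rho}+\frac{H_2}{\rho^2}.
\]
Then $\nabla^2V\geq(c_0M^2-CM)g$ with $C$ independent of $M$, so $V$ is convex for large $M$. Since $u=O(\rho^2)$ and $V=O(\rho^{-2})$, the function $u$ lies in the form domain. It is positive and solves $(-\Delta+V)u=0$, so it is the ground state. At the point of $\Omega$ with $(X,Y)=(2/9,0)$ we have
\[
 \nabla^2\psi(\partial_Y,\partial_Y)=k-X^2=\tfrac1{100}-\tfrac1{81}<0 .
\]
Hence $\nabla^2\log u=2\nabla^2\log\rho-M\nabla^2\psi$ has a positive eigenvalue at this point once $M$ is large.

Finally, the sets $\Omega\cap\{\rho>\varepsilon\}$ are smooth convex domains on which $V$ is smooth up to the boundary. As $\varepsilon\to0$, their normalized ground states form a minimizing sequence for $\lambda_1(\Omega;V)$. They therefore converge to a positive multiple of $u$ in $L^2$, and in $C^2_{\rm loc}$ by interior estimates. So they are not log-concave for small $\varepsilon$.
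\end{proof}

\subsection{Balls smaller than a hemisphere}

Here we use the first variation strategy of \cite{CJN25,J26}.

\begin{prop}\label{prop:caps}
Let $\Omega\subseteq\bbS^n$, $n\geq2$, be a geodesic ball of radius $R<\pi/2$. Then $\Gamma(\Omega;V)<\Gamma(\Omega)$ for some convex potential $V$.
\end{prop}

\begin{proof}
Let $o$ be the center of $\Omega$, and let $u_1,u_2$ be normalized first and second eigenfunctions of $-\Delta$. We can take $u_2$ odd under the reflection $\tau$ in a great hypersphere through $o$, see \cite[Section 3]{AB01}. By Hopf's lemma, $u_2/u_1$ extends continuously to $\overline\Omega$. Fix a point $b\in\partial\Omega$ with $\tau(b)=b$. Then $u_2/u_1$ vanishes at $b$.

Choose $R'\in(R,\pi/2)$, and extend the arc from $b$ to $o$ up to the point $o'$ with $d(o',b)=R'$. The function $d(o',\cdot)$ is convex on $\Omega$ and invariant under $\tau$. Its maximum $R'$ over $\overline\Omega$ is attained only at $b$. For small $\varepsilon>0$, the convex potential $P:=\max\{d(o',\cdot)-R'+\varepsilon,\,0\}$ is therefore non-zero and supported where $|u_2/u_1|<1$. Hence
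\[
 \int_\Omega P\,(u_2^2-u_1^2)<0 .
\]
The ground state of $(\Omega,tP)$ is invariant under $\tau$, so it is orthogonal to $u_2$. This gives $\lambda_2(\Omega;tP)\leq\lambda_2(\Omega)+t\int Pu_2^2$. On the other hand, $\lambda_1(\Omega;tP)=\lambda_1(\Omega)+t\int Pu_1^2+o(t)$, because the first eigenvalue is simple. So $V=tP$ has the desired property for small $t>0$.
\end{proof}

We leave open which convex domains of diameter less than $\pi$, if any, satisfy (\ref{eq:second}).

\end{document}
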